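\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{amsfonts}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\Prism}{{\mathlarger{\mathbbl{\Delta}}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\renewcommand{\O}{\mathcal O}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\GL}{GL}

\begin{document}

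\title[Overconvergence of Laurent $F$-crystals]{A direct proof of the overconvergence of Laurent $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using no Galois representations, of the theorem of Du--Liu that Laurent $F$-crystals over $p$-adic fields are overconvergent.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Fontaine \cite{Fon} described the $\Z_p$-representations of its Galois group $G_K$ by \'etale $(\varphi,\Gamma)$-modules. For $K=\Q_p$ these are modules over the $p$-adic completion of $\Z_p\ps{u}[1/u]$, a ring of Laurent series that need not converge anywhere. Cherbonnier--Colmez \cite{CC} proved that they are overconvergent, that is, defined over the subring of series converging on some annulus $r<|u|<1$.

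Further proofs were given by Berger--Colmez \cite{BC}, Kedlaya \cite{Ked} and, for finite residue fields, Gao \cite{Gao}. The analogous statement for Caruso's $(\varphi,\tau)$-modules \cite{Car} was proved for finite residue fields by Gao--Liu \cite{GL}, using crystalline lifts of torsion representations, and in general by Gao--Poyeton \cite{GP}, using locally analytic vectors and the theorem of Cherbonnier--Colmez. Locally analytic vectors also underlie the recent accounts of decompletion in \cite{Por} and, with $\Q_p$-coefficients, in \cite{ALRS}.

Prisms remove the need to choose a tower of fields. Let $X=\Spf(\O_K)$, and let $\O_{\E,\Prism}=\O_\Prism[1/\mathcal I_\Prism]^\wedge_p$ on the absolute prismatic site $X_\Prism$. A \emph{Laurent $F$-crystal} is a vector bundle $\M$ over this sheaf with an isomorphism $\varphi^*\M\simeq\M$.

\begin{theorem}[{\cite[Corollary 3.8]{BS23}, \cite{Wu}}]\label{thm:BSW}
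Laurent $F$-crystals over $X$ are equivalent to continuous representations of $G_K$ on finite free $\Z_p$-modules.
\end{theorem}

Du--Liu \cite{DL} introduced an overconvergent sheaf $\O^\dagger_{\E,\Prism}$ on the site $X_{\Prism^\circ}$ of transversal prisms, and a base change functor
\[
D_X\colon \Vect(X_{\Prism^\circ},\O^\dagger_{\E,\Prism})^{\varphi=1}\longrightarrow \Vect(X_{\Prism},\O_{\E,\Prism})^{\varphi=1}.
\]
We recall both in \S\ref{sec:crystals}. The purpose of this paper is to prove the following directly.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
The functor $D_X$ is an equivalence of categories.
\end{theorem}

For $K$ finite over $\Q_p$ this is the main theorem of \cite{DL}, and the proof there is the only one we know of. It passes through Theorem~\ref{thm:BSW} and $(\varphi,\tau)$-modules, and then combines the crystalline lifts and Kisin module estimates of \cite{GL} with the prismatic $(\varphi,\hat G)$-modules of \cite{DL21}. We use none of these, and no earlier overconvergence theorem. Our inputs are the first properties of prisms and flat descent of vector bundles, both of which are already needed to set up the two categories. The residue field may be any perfect field.

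\medskip
\noindent
\textbf{Why a larger prism.} One usually computes with the Breuil--Kisin prism $W(k)\ps{u}$, in which $\delta(u)=0$. We instead let $\delta(u),\delta^2(u),\dots$ be independent variables and localize at $(p,u)$. The resulting prism $A$ still covers the final object, and it has two advantages. Its self-coproduct is a completed localization of a polynomial ring over $A$, so it is reduced modulo $(p,u)$. It also carries a derivation $\eta$ that kills the image of Frobenius and can be integrated without denominators.

\medskip
\noindent
\textbf{Idea of proof.} On $A$, a Laurent $F$-crystal is given by a Frobenius matrix $P$ and a descent matrix $G$. They satisfy $P\varphi(G)=G\sigma(P)$, where $\sigma$ is the second map from $A$ to its self-coproduct. Work modulo $p^n$, and say that a matrix has size at most $N$ if its entries are polynomials in $p/u^N$, up to a fixed power of $u$. If $P$ has size $N$, the equation shows that $G$ has size at most about $N/p$. Differentiating the equation along the diagonal gives the same bound for $\eta(P)P^{-1}$. In a suitable basis we can recover $P$ from $\eta(P)P^{-1}$ by integration. Hence $N\le N/p+O(1)$ uniformly in $n$, and $P$ is overconvergent.

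Several ingredients have precedents. The use of Fontaine's operator $\psi$, and of a basis corrected one power of $p$ at a time, is modelled on \cite{CC}. Lemma~\ref{lem:frob} is a form of the familiar regularization by Frobenius, cf.\ \cite{CC,Ked}, and the gain of a factor $p$ is in the spirit of Dwork's trick. The prism $A$ is a variant of the universal oriented prism of \cite{BS22}. Lemma~\ref{lem:integrate} reflects the fact that the Frobenius of the Witt scheme is a torsor under $\mathbb G_a^\sharp$ \cite{Dri,BL}, and we differentiate with dual numbers as in the construction of the Sen operator in \cite[\S3.5]{BL}.

\medskip
\noindent
\textbf{Notations and conventions.} Let $k$ be the residue field of $K$ and $W=W(k)$. Fix a uniformizer $\varpi$, with Eisenstein polynomial $E\in W[u]$ of degree $e$. All prisms are bounded, and maps and coproducts of prisms are written in the direction of rings. For a prism $(B,I)$ we put $\E_B=B[1/I]^\wedge_p$. We write $\Vect(R)$ for the category of finite projective $R$-modules. A matrix is said to lie in a set if all its entries do.

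\section{Overconvergent Laurent $F$-crystals}\label{sec:crystals}

A prism $(B,I)$ is \emph{transversal} if $B/I$ has no $p$-torsion. We use the following standard facts about $(B,I)\in X_\Prism$. See \cite[\S\S2--3]{BS22} for the first two, and \cite[Lemma 3.3]{ALB} and \cite[Remark 2.4.4]{BL} for the third.
\begin{itemize}
\item The ideal $\varphi(I)B$ is principal, and $I$ becomes principal on a cover. If $I=(d)$, then $\delta(d)$ is a unit. Any map of prisms $(B,I)\to(B',I')$ has $I'=IB'$.
\item The $(p,I)$-adic completion of a flat $\delta$-$B$-algebra is a prism, and it is $(p,I)$-completely flat over $B$.
\item If $B$ is transversal, then $B$ has no $p$-torsion, $I$ defines a Cartier divisor on $\Spec(B/p)$, and every cover of $B$ is transversal.
\item Since $k$ is perfect, $W\to B/I$ lifts uniquely to $W\to B$, and the lift is a $\delta$-map.
\end{itemize}
In particular the transversal prisms form a site $X_{\Prism^\circ}$. For such a prism, $\E_B$ has no $p$-torsion, $B\subset\E_B$, and $B\cap p\E_B=pB$.

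Let $B$ be transversal. Call $f\in B$ a \emph{parameter} if $(p,f)$ and $(p,I)$ have the same radical. A parameter is a unit of $\E_B$. So $(p,f)$ and $(f,p)$ are regular sequences in $B$, and
\begin{equation}\label{eq:blowup}
B[p/f]=B[t]/(ft-p).
\end{equation}
Choose a generator $\xi_n$ of $\varphi(I)\varphi^2(I)\cdots\varphi^n(I)B$. It is a parameter. Let $B\langle p/\xi_n\rangle$ be the $\xi_n$-adic completion of $B[p/\xi_n]$. Following \cite{DL}, put
\[
\O^{\dagger,n}_{\E,\Prism}(B)=B\langle p/\xi_n\rangle[1/\xi_n],
\qquad
\E_B^\dagger=\O^\dagger_{\E,\Prism}(B)=\varinjlim_n\O^{\dagger,n}_{\E,\Prism}(B).
\]
Frobenius raises $n$ by one, and so acts on the colimit.

\begin{lemma}\label{lem:descent}
The presheaves $\O_{\E,\Prism}$ on $X_\Prism$ and $\O^{\dagger,n}_{\E,\Prism}$, $\O^{\dagger}_{\E,\Prism}$ on $X_{\Prism^\circ}$ are sheaves, and finite projective modules over their sections satisfy descent for covers of prisms.
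\end{lemma}

\begin{proof}
For $\O_{\E,\Prism}$ this is \cite[Proposition 2.7]{BS23}. For the others we use, as in \cite{DL}, the theorem of Drinfeld--Mathew (\cite{Mat}, \cite[Theorem 2.2]{BS23}): if $R\to R'$ is a map of $\xi$-torsion free, $\xi$-adically complete rings that is faithfully flat modulo $\xi\in R$, and $R^\bullet$ is its completed \v Cech nerve, then $\Vect(R[1/\xi])\simeq\lim\Vect(R^\bullet[1/\xi])$.

Let $B^\bullet$ be the \v Cech nerve of a cover $B\to B^0$ of transversal prisms, and let $\xi=\xi_n$. The ring $B^i\langle p/\xi\rangle$ is complete and $\xi$-torsion free. By \eqref{eq:blowup}, its reduction modulo $\xi$ is $(B^i/(p,\xi))[t]$, and likewise for $B$. Reducing modulo $\xi$, we see that the theorem applies to $B\langle p/\xi\rangle\to B^0\langle p/\xi\rangle$, and that the completed \v Cech nerve of this map is $B^\bullet\langle p/\xi\rangle$. This gives descent for each $n$. It passes to the colimit, because descent data and their morphisms are given by finitely many matrices and identities. The sheaf property is descent for endomorphisms of the free module of rank one.
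\end{proof}

Thus a vector bundle over any of these sheaves is the same as a crystal, that is, a family of finite projective modules compatible with base change.

\begin{definition}[\cite{DL}]
An overconvergent Laurent $F$-crystal is a vector bundle $\M^\dagger$ over $\O^\dagger_{\E,\Prism}$ with an isomorphism $\varphi^*\M^\dagger\simeq\M^\dagger$. These form the category $\Vect(X_{\Prism^\circ},\O^\dagger_{\E,\Prism})^{\varphi=1}$.
\end{definition}

For a parameter $f$, let $B\ps{p/f}$ be the $p$-adic closure of $B[p/f]$ in $\E_B$.

\begin{lemma}\label{lem:rings}
Let $B$ be transversal, let $f$ be a parameter, and put $t=p/f$.
\begin{enumerate}
\item The ring $B\ps{p/f}$ is the $t$-adic completion of $B[p/f]$, and $B\ps{p/f}\cap p^i\E_B=t^iB\ps{p/f}$ for all $i$. It is also $f$-adically complete.
\item If $g\in(p,f)$ is a parameter, then $B\ps{p/g}$ contains $g/f$ and $B\ps{p/f}$.
\item We have $\E^\dagger_B=\bigcup_N B\ps{p/f^N}[1/f]\subset\E_B$, compatibly with $\varphi$ and with maps of prisms.
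\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a polynomial $\sum b_jt^j$ lies in $p\E_B=t\E_B$, then $b_0\in pB=tfB$. By induction, $B[p/f]\cap p^i\E_B=t^iB[p/f]$, which gives the first sentence. Each $B[p/f]/t^i$ is a successive extension of copies of $B/p$, so their limit is derived $f$-complete. It has no $f$-torsion, so it is $f$-adically complete.

(2) Write $g=fa+pb$. Then $g/f=a(1-bp/g)^{-1}$ and $p/f=(g/f)(p/g)$.

(3) The element $p/\xi_n=(\xi_{n+1}/\xi_n)(p/\xi_{n+1})$ is topologically nilpotent in $B\langle p/\xi_{n+1}\rangle$. So by (1) the natural maps extend by continuity to
\[
B\langle p/\xi_n\rangle\to B\ps{p/\xi_n}\to B\langle p/\xi_{n+1}\rangle\to B\ps{p/\xi_{n+1}}.
\]
Again by continuity, two consecutive arrows compose to the transition map. Hence $\E_B^\dagger=\bigcup_nB\ps{p/\xi_n}[1/\xi_n]$, compatibly with $\varphi$ and with maps of prisms. For any parameter $g$, the ideal $(p,g)$ contains $\xi_n$ and $f^N$ for large $n$ and $N$. By (2), the two unions agree.
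\end{proof}

\subsection{Descent via a generic Breuil--Kisin prism}\label{sec:generic}

Let $S=W\{u\}$ be the free $\delta$-$W$-algebra on $u$. Thus
\[
S=W[u_0,u_1,u_2,\dots],\qquad u_0=u,\qquad \varphi(u_i)=u_i^p+pu_{i+1}.
\]
The complement $T$ of the prime ideal $(p,u)$ is stable under $\varphi$. Let $A$ be the $(p,u)$-adic completion of $T^{-1}S$. It is a local $\delta$-ring without $p$-torsion, and
\[
A/p=\kappa\ps{u},\qquad \kappa=k(u_1,u_2,\dots).
\]
The $\delta$-map $S\to W$ killing all $u_i$ sends $\delta(E)$ to the unit $\delta(E(0))$, so $\delta(E)\in T$. Since $E\equiv u^e \pmod p$, the pair $(A,(E))$ is a transversal prism with parameter $u$. It lies over $X$ through $\O_K=W[u]/E\to A/E$.

\begin{proposition}\label{prop:cover}
Let $(B,(d))\in X_\Prism$, and let $x\in B$ lift $\varpi$. Map $S$ to the free $\delta$-$B$-algebra $B\{s\}$ by $u\mapsto x+ds$. Then
\[
B'=(T^{-1}B\{s\})^\wedge_{(p,d)}
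\]
is the coproduct of $B$ and $A$, and $B\to B'$ is a cover. Hence $A$ covers the final object for both $X_\Prism$ and $X_{\Prism^\circ}$.
\end{proposition}

\begin{proof}
The $\delta$-ring $T^{-1}B\{s\}$ is a localization of a polynomial ring over $B$, so $B'$ is a prism flat over $B$. Since $d$ divides $E(x+ds)$, the map $S\to B'$ extends to a map $A\to B'$ of prisms over $X$. If a prism over $X$ receives maps from $A$ and $B$, then the images of $u$ and $x$ both lift $\varpi$, so $u-x=ds$ for a unique $s$ in that prism. This is the universal property.

It remains to lift each prime $\mathfrak p\supset(p,d)$ of $B$ to $T^{-1}B\{s\}$. Choose a perfect field $\Omega$ over $k$ containing $B/\mathfrak p$ and $\kappa$. By the universal property of Witt vectors, $B\to\Omega$ and $S\to\kappa\to\Omega$ lift to $\delta$-maps into $W(\Omega)$ that agree on $W$. The elements $u$, $x$ and $d$ go into $pW(\Omega)$; for $x$, note that $x^e\in(p,d)$. The image of $d$ generates this ideal because $\delta(d)$ is a unit. So $s\mapsto(u-x)/d$ defines a $\delta$-map $B\{s\}\to W(\Omega)$ extending both maps. It sends $T$ to units, and its reduction modulo $p$ gives the required prime.
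\end{proof}

Let $A^i$ be the coproduct of $i+1$ copies of $A$. These prisms are transversal. We regard $A^1$ as an $A$-algebra through the first map $A\to A^1$, and call the second map $\sigma$. Take $B=A$, $d=E$ and $x=u$ in the proposition. Then $A^1/(p,u)$ is a localization of a polynomial ring over $\kappa$, and $\sigma(u)\equiv u(1+u^{e-1}s)\pmod p$. The last factor is a unit, because $\sigma(E)$ and $E$ generate the same ideal. Therefore
\begin{equation}\label{eq:A1}
A^1/(p,u)\text{ is reduced},\qquad (p,\sigma(u))=(p,u)\text{ in }A^1.
\end{equation}

Lemma~\ref{lem:descent} and Proposition~\ref{prop:cover} give the usual description of crystals.

\begin{corollary}\label{cor:data}
Laurent $F$-crystals, on $X_\Prism$ or on $X_{\Prism^\circ}$, are equivalent to finite projective \'etale $\varphi$-modules $M$ over $\E_A$ with a $\varphi$-equivariant isomorphism
\[
M\otimes_{\E_A,\sigma}\E_{A^1}\simeq M\otimes_{\E_A}\E_{A^1}
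\]
satisfying the cocycle condition over $\E_{A^2}$. The same holds for overconvergent Laurent $F$-crystals, with $\E^\dagger$ in place of $\E$.
\end{corollary}

In particular a Laurent $F$-crystal on $X_{\Prism^\circ}$ extends uniquely to $X_\Prism$. The functor $D_X$ is base change along $\O^\dagger_{\E,\Prism}\subset\O_{\E,\Prism}$, followed by this extension. In \cite{DL} the same base change is written on the \v Cech nerve of the Breuil--Kisin prism. We will compute it on $A^\bullet$.

For $B=A$ or $A^1$ and $N\ge1$, put
\[
B_N=B\ps{p/u^N}.
\]
These rings increase with $N$, and $\E_B^\dagger=\bigcup_NB_N[1/u]$. We have $(p,\varphi(u))=(p,u^p)$, so Lemma~\ref{lem:rings} and \eqref{eq:A1} give, for $c\geq 0$,
\begin{gather}
\varphi(B_N)\subset B\ps{p/\varphi(u)^N}=B_{pN},\qquad \varphi(u)/u^p\in B_{pN}^\times,\label{eq:phi}\\
\sigma(u^{-c}A_N)\subset u^{-c}A^1_N,\label{eq:sigma}\\
u^{-c}B_N\cap p\E_B=(p/u^{N+c})B_N\subset B_{N+c}.\label{eq:absorb}
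\end{gather}

The ring $\E_A$ is a discrete valuation ring with residue field $\kappa(\!(u)\!)$. If $x\in\E_A^\dagger$ is a unit of $\E_A$, choose $y\in A[1/u]$ with $xy\equiv1\pmod p$. By \eqref{eq:absorb}, $xy\in1+(p/u^N)A_N\subset A_N^\times$ for some $N$, so $x$ is a unit of $\E_A^\dagger$. Hence $\E^\dagger_A$ is local too, and the modules in Corollary~\ref{cor:data} are free.

\subsection{A derivation and its integral}

Let $\eta$ be the $W$-linear derivation of $S$ with
\[
\eta(u_0)=1,\qquad \eta(u_{i+1})=-u_i^{p-1}\eta(u_i).
\]
It kills each $\varphi(u_i)=u_i^p+pu_{i+1}$, so $\eta\circ\varphi=0$. It extends by continuity to $A$ and to $\E_A$, where the same identity holds.

\begin{lemma}\label{lem:integrate}
There are additive maps $\psi,J\colon\E_A\to\E_A$ preserving $A$, with $\psi(1)=1$, such that for all $a,x\in\E_A$,
\[
\psi(\varphi(a)x)=a\psi(x),\qquad J(\varphi(a)x)=\varphi(a)J(x),\qquad x=\varphi\psi(x)+J\eta(x).
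\]
Moreover $J(A_{pN})\subset A_{pN}$ for all $N\geq 1$.
\end{lemma}

\begin{proof}
For $m=\sum m_ip^i$ with $0\le m_i<p$, put $w_m=\prod u_i^{m_i}$. Let $\varphi_*A$ denote $A$ viewed as an $A$-module through $\varphi$. We claim that $(w_m)_{m\ge0}$ and $(\eta(w_m))_{m\ge1}$ are both topological bases of $\varphi_*A$. This means that each induces an isomorphism from the $(p,u)$-adic completion of a free $A$-module onto $\varphi_*A$.

Both modules are complete and $(p,u)$ is a regular sequence on them, so we may check the claim modulo $(p,u)$. There $\varphi_*A$ becomes $\kappa[u]/u^p$, viewed as a vector space over $\kappa^p$, and the $w_m$ are a basis. For $m\ge1$ we have
\[
\eta(w_m)=\sum_{i:\,m_i\neq0}(-1)^im_i\,(u_0\cdots u_{i-1})^{p-1}\,w_m/u_i.
\]
If $u_i$ is given weight $p^i$, every term has weight $m-1$. For the least index $j$ in the sum, the term is $\pm m_jw_{m-1}$. Every other term is divisible by $u_j^p$, so it is an integer multiple of $g^pw_{m'}$ for a monomial $g$ and some $m'<m-1$. Thus the second family is obtained from the first by a triangular matrix over $\kappa^p$ with nonzero diagonal. This proves the claim.

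Now define $\psi$ and $J$ on $A$ by
\[
\psi\Big(\sum_{m\ge0}\varphi(a_m)w_m\Big)=a_0,\qquad
J\Big(\sum_{m\ge1}\varphi(a_m)\eta(w_m)\Big)=\sum_{m\ge1}\varphi(a_m)w_m.
\]
The first two identities are clear, and the third follows from $\eta\circ\varphi=0$. The maps and the identities extend to $\E_A=A[1/\varphi(u)]^\wedge_p$. Finally, $J$ commutes with multiplication by $p/\varphi(u)^N$, so it preserves $A_{pN}$ by \eqref{eq:phi}.
\end{proof}

\section{Overconvergence of Laurent $F$-crystals}

We now prove the main result, beginning with full faithfulness.

\begin{theorem}\label{thm:main}
Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$, and let $X=\Spf(\O_K)$. Then $D_X$ is an equivalence of categories.
\end{theorem}

When $n\ge1$ is fixed, we write $\overline{B}_N$ for the image of $B_N$ in $\E_B/p^n$. Since $B_N$ is closed, an element of $\E_B$ lies in $u^{-c}B_N$ as soon as its image lies in $u^{-c}\overline B_N$ for every $n$.

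\subsection{Regularization by Frobenius}

\begin{lemma}\label{lem:frob}
Let $B=A$ or $A^1$, and fix integers $n,N\ge1$ and $c\ge0$. Let $Y,U,V$ be matrices over $\E_B/p^n$ with $\varphi(Y)=UYV$. If $U,V\in u^{-c}\overline B_{pN}$, then $Y\in u^{-2c}\overline B_N$.
\end{lemma}

\begin{proof}
Put $R=B/(p,u)$, $t=p/u^N$ and $t'=p/u^{pN}$. By \eqref{eq:blowup}, Lemma~\ref{lem:rings}(1) and \eqref{eq:phi}, Frobenius induces a map
\begin{equation}\label{eq:inj}
R[t]/(t^n)=\overline B_N/u\longrightarrow\overline B_{pN}/u=R[t']/(t'^n).
\end{equation}
It is the $p$-th power map on $R$, and it sends $t$ to a unit multiple of $t'$. Since $R$ is reduced, looking at the lowest nonzero coefficient shows that \eqref{eq:inj} is injective.

As $\E_B/p^n=\overline B_N[1/u]$, there is a least $m\ge2c$ with $u^mY\in\overline B_N$. The equation and \eqref{eq:phi} give
\[
\varphi(u^mY)=\varphi(u)^mUYV\in u^{(p-1)m-2c}\,\overline B_{pN}.
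\]
If $m>2c$, the exponent is positive. Then $u^mY\in u\overline B_N$ by the injectivity of \eqref{eq:inj}, contrary to the choice of $m$.
\end{proof}

\begin{proof}[Proof of full faithfulness in Theorem~\ref{thm:main}]
Take two overconvergent Laurent $F$-crystals, with Frobenius matrices $P$ and $P'$ over $\E_A^\dagger$. A morphism between their images under $D_X$ is a matrix $Y$ over $\E_A$ that satisfies $\varphi(Y)=P'^{-1}YP$ and respects the descent isomorphisms over $\E_{A^1}$. Lemma~\ref{lem:frob}, applied for every $n$ with the same $c$ and $N$, shows that $Y\in\E^\dagger_A$. It respects the descent isomorphisms over $\E^\dagger_{A^1}$ because this ring embeds in $\E_{A^1}$. Faithfulness follows from $\E_A^\dagger\subset\E_A$.
\end{proof}

\subsection{The overconvergent basis}

Fix a Laurent $F$-crystal $\M$ of rank $r$. A basis $\mathbf m$ of $\M(A)$ determines $P\in\GL_r(\E_A)$ and $G\in\GL_r(\E_{A^1})$ by $\varphi(\mathbf m)=\mathbf mP$ and $\sigma^*\mathbf m=\mathbf mG$. The descent isomorphism commutes with $\varphi$, so
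\begin{equation}\label{eq:PG}
P\varphi(G)=G\sigma(P).
\end{equation}

We first differentiate this equation. Give $A[\epsilon]$, where $\epsilon^2=0$, the Frobenius lift $a+b\epsilon\mapsto\varphi(a)$. This makes it a prism over $A$. The ring map $a\mapsto a+E\eta(a)\epsilon$ commutes with $\varphi$ because $\eta\circ\varphi=0$, and it agrees with the inclusion modulo $E$. So it is a second map $A\to A[\epsilon]$ of prisms over $X$. The two maps together give an $A$-algebra map of prisms
\[
\theta\colon A^1\to A[\epsilon],\qquad \theta\sigma(a)=a+E\eta(a)\epsilon.
\]
It extends to $\E_{A^1}\to\E_A[\epsilon]$, and it sends $A^1_N$ into $A_N[\epsilon]$ because $\theta(u)=u$. Modulo $\epsilon$ it is the codiagonal, so $\theta(G)=1+H\epsilon$ for a matrix $H$ over $\E_A$. Then $\theta(\varphi(G))=1$, and applying $\theta$ to \eqref{eq:PG} gives
\begin{equation}\label{eq:ode}
E\eta(P)+HP=0.
\end{equation}

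Next we choose the basis. Start with any basis, and pick $P_0\in\GL_r(\E^\dagger_A)$ congruent to $P$ modulo $p$; any lift with entries in $A[1/u]$ will do. Fix an integer $c\ge1$ such that
\begin{equation}\label{eq:c}
P_0,\ P_0^{-1},\ \eta(P_0),\ E^{-1}\in u^{-c}A_c.
\end{equation}
We will change the basis only by matrices congruent to $1$ modulo $p$, keeping $P_0$ and $c$ fixed. So we can always write
\[
P=P_0Q,\qquad Q\equiv1\pmod p.
\]

\begin{lemma}\label{lem:basis}
The basis can be chosen so that $\psi(Q)\in A_{3c}$.
\end{lemma}

\begin{proof}
Suppose that $\psi(Q)\in A_{3c}+p^nh+p^{n+1}\E_A$ for some $n\geq 1$ and some matrix $h$ over $\E_A$. This holds at the start with $n=1$. Replacing $\mathbf m$ by $\mathbf m(1-p^nh)$ replaces $Q$ by
\[
P_0^{-1}(1-p^nh)^{-1}P_0\,Q\,(1-p^n\varphi(h))\equiv Q+p^n\big(P_0^{-1}hP_0-\varphi(h)\big)\pmod{p^{n+1}}.
\]
It therefore replaces $h$ by $h'=\psi(P_0^{-1}hP_0)$.

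Consider pole orders modulo $p$, that is, in $\kappa(\!(u)\!)$. If $h$ has pole order $m>3c$, then $P_0^{-1}hP_0$ has pole order at most $m+2c\le p(m-1)$. So $h'$ has pole order at most $m-1$. After finitely many such changes we reach $h\in u^{-3c}A+p\E_A$, and then $\psi(Q)\in A_{3c}+p^{n+1}\E_A$. We now repeat with $n+1$. The changes made at stage $n$ are trivial modulo $p^n$, so the bases converge. The limit has the required property because $A_{3c}$ is closed.
\end{proof}

\begin{proposition}\label{prop:key}
If $\psi(Q)\in A_{3c}$, then $Q\in A_{6pc}$.
\end{proposition}

\begin{proof}
Fix $n$ and work modulo $p^n$. Since $Q\equiv1\pmod p$, by \eqref{eq:absorb} there is a least integer $N\ge6c$ with $Q\in\overline A_{pN}$. We must show that $N=6c$. Suppose that $N>6c$.

The matrix $Q^{-1}=\sum_{i<n}(1-Q)^i$ also lies in $\overline A_{pN}$. By \eqref{eq:c} and \eqref{eq:sigma}, both $P^{-1}$ and $\sigma(P)$ lie in $u^{-c}\overline{A^1}_{pN}$. Lemma~\ref{lem:frob}, applied to \eqref{eq:PG}, gives $G\in u^{-2c}\overline{A^1}_N$. Applying $\theta$, we get $H\in u^{-2c}\overline A_N$.

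Put $Z=\eta(Q)Q^{-1}$. Substituting $P=P_0Q$ in \eqref{eq:ode} gives
\[
Z=-P_0^{-1}\eta(P_0)-E^{-1}P_0^{-1}HP_0\in u^{-5c}\overline A_N.
\]
Also $Z\equiv0\pmod p$, because $Q\equiv1\pmod p$. As $N+5c\le p(N-1)$, it follows from \eqref{eq:absorb} that $Z\in\overline A_{p(N-1)}$.

Consider the additive operator $L(Y)=J(ZY)$ on $r\times r$ matrices over $\E_A/p^n$. It satisfies $L^n=0$, because $p$ divides $Z$. By Lemma~\ref{lem:integrate}, it preserves the matrices over $\overline A_{p(N-1)}$, and
\[
Q=\varphi\psi(Q)+J\eta(Q)=\varphi\psi(Q)+L(Q).
\]
By hypothesis $\varphi\psi(Q)\in A_{3pc}\subset A_{p(N-1)}$. Therefore
\[
Q=\sum_{i<n}L^i\big(\varphi\psi(Q)\big)\in\overline A_{p(N-1)},
\]
which contradicts the choice of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only essential surjectivity is left. Given $\M$, choose a basis as in Lemma~\ref{lem:basis}. By Proposition~\ref{prop:key}, $P=P_0Q$ lies in $\E_A^\dagger$. Its determinant is a unit of $\E_A$, so $P\in\GL_r(\E_A^\dagger)$. By \eqref{eq:PG},
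\[
\varphi(G)=P^{-1}G\sigma(P),\qquad \varphi(G^{-1})=\sigma(P)^{-1}G^{-1}P.
\]
Lemma~\ref{lem:frob}, applied for every $n$, now gives $G\in\GL_r(\E^\dagger_{A^1})$. The equation \eqref{eq:PG} and the cocycle condition hold over the rings $\E^\dagger_{A^i}$, since these embed in $\E_{A^i}$. By Corollary~\ref{cor:data}, the pair $(P,G)$ defines an overconvergent Laurent $F$-crystal whose image under $D_X$ is $\M$.
\end{proof}

\section{Overconvergence of $(\varphi,\Gamma)$-modules}

Statements about a particular tower follow by evaluating the crystal on a particular prism.

\begin{corollary}
Let $\M$ be a Laurent $F$-crystal over $X$. For each transversal prism $B$ over $X$, the \'etale $\varphi$-module $\M(B)$ is the base change of an \'etale $\varphi$-module $\M^\dagger(B)$ over $\E_B^\dagger$, functorially in $B$. There is an $n$, independent of $B$, such that the module underlying $\M^\dagger(B)$ is defined over $\O^{\dagger,n}_{\E,\Prism}(B)$.
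\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}. For the second, the matrices $G^{\pm1}$ and the cocycle identity come from some finite stage $n$ of the colimit. By Lemma~\ref{lem:descent} they define a crystal over $\O^{\dagger,n}_{\E,\Prism}$.
\end{proof}

For example, take $B=W\ps{u}$ with ideal $(E)$ and $\varphi(u)=\Phi(u)$, where $\Phi\in uW[u]$ lifts $u^p$. By Lemma~\ref{lem:rings}(3), $\E^\dagger_B$ is the usual ring of overconvergent Laurent series. Functoriality for a map $B\to A_{\mathrm{inf}}$ and for the action of $G_K$ on $A_{\mathrm{inf}}$ supplies the overconvergent Galois action. This is the application to $\Phi$-iterate towers made in \cite[\S4]{DL}. The case $\Phi=u^p$ is that of $(\varphi,\tau)$-modules, whose overconvergence is here a consequence of the theorem.

\end{document}
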